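# Survival of the contact process on Poisson Brownian motions: a short single-scale proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gracar proved that, in dimension $d\ge2$, the contact process on a Poisson system of Brownian particles survives and spreads at positive speed below the static percolation threshold, provided recovery is slow enough. His proof uses local mixing estimates and multi-scale Lipschitz percolation. We give an elementary proof of the full theorem. Each trajectory is assigned to the last cell it occupies in an array of space-time cells that advances at linear speed. Different cells then receive exactly independent families of particles, and a two-moment estimate and a contour count finish the proof. The argument also improves the bound on the recovery rate and shows that the critical density is finite at every finite infection rate.

## 1. The model and the results

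### 1.1 The model

We use the model of [5]. Fix $d\ge2$ and $\eta,r,\mu\in(0,\infty)$. Let $\mathcal P$ be a Poisson process on $C([0,\infty);\mathbb R^d)$ with intensity
$$\nu=\eta\int_{\mathbb R^d}\mathbb W_x\,dx,$$
where $\mathbb W_x$ is the law of standard Brownian motion started at $x$. Add an independent Brownian motion $o$ started at the origin, called the *seed*. We identify particles with their paths. Two distinct particles $u,v$ are *in contact* at time $t$ if $|u(t)-v(t)|\le2r$. A particle in contact with no other is *isolated*.

Given the paths, each particle carries an independent rate-$\mu$ Poisson process of *recovery marks*. There are two versions of the infection.

* **Finite-rate model** ($0<\lambda<\infty$). Each ordered pair $(u,v)$ of distinct particles carries an independent rate-$\lambda$ Poisson process of *arrows*. The particle $u$ *transmits* to $v$ at those arrow times at which they are in contact. Every recovery mark is *effective*.
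* **Instantaneous model** ($\lambda=\infty$). The particle $u$ transmits to $v$ whenever they are in contact. A recovery mark is effective only if its particle is isolated at that time.

Put $I_0=\{o\}$. For $t>0$, a particle $v$ belongs to the infected set $I_t$ if there is an *infection path* to $(v,t)$. This consists of particles $o=v_0,v_1,\dots,v_k=v$ and times $0=t_0<t_1<\dots<t_{k+1}=t$ such that

* $v_{j-1}$ transmits to $v_j$ at time $t_j$, for $1\le j\le k$;
* $v_j$ has no effective recovery mark in $(t_j,t_{j+1}]$, for $0\le j\le k$.

The infection *survives* if $I_t\ne\emptyset$ for all $t$. Write
$$\operatorname{rad}(I_t)=\sup_{v\in I_t}|v(t)|,\qquad \eta_c(\lambda,\mu)=\inf\{\eta>0:\mathbb P(\text{survival})>0\},$$
with $\operatorname{rad}(\emptyset)=0$.

Let $\eta_B$ be the critical intensity of the static Boolean model. That is, the seed's component in the time-zero contact graph is a.s. finite for $\eta<\eta_B$, and is infinite with positive probability for $\eta>\eta_B$. The positions of $\mathcal P$ at any fixed time are Poisson with intensity $\eta$. So for $\eta<\eta_B$ all components at any fixed time are a.s. finite.

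### 1.2 Results

The following is the main theorem of [5], Theorem A. We state part (a) for every $\eta>0$, not only for $\eta<\eta_B$, so Theorem C of [5] is included too.

**Theorem 1.** *Let $d\ge2$ and $r>0$.*

**(a)** *For all $\eta,\lambda\in(0,\infty)$ there is $\mu_*=\mu_*(\lambda;\eta,r,d)>0$ such that, for $0<\mu\le\mu_*$,*
$$\mathbb P\Big(\text{the infection survives and }\liminf_{t\to\infty}\frac{\operatorname{rad}(I_t)}t>0\Big)>0$$
*in both the finite-rate and the instantaneous model. In particular, $\eta_c(\lambda,\mu)\to0$ as $\mu\downarrow0$ for every $\lambda\in(0,\infty]$.*

**(b)** *There is $\mu_\dagger=\mu_\dagger(r,d)\in(0,\infty]$ such that $\eta_c(\infty,\mu)<\eta_B$ for $\mu<\mu_\dagger$, and $\eta_c(\infty,\mu)=\eta_B$ for $\mu\in(\mu_\dagger,\infty)$.*

We derive it from an explicit criterion. For $\lambda<\infty$ put
$$\rho=\min\{2r,\mu^{-1/2}\},\qquad G=\int_0^{1/\mu}\min\{1,\rho^dt^{-d/2}\}\,dt,\qquad R=\frac{\eta\rho^d}{\mu}\min\Big\{\lambda,\frac1G\Big\}.$$

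**Theorem 2.** *There are constants $C_d,p_d>0$, depending only on $d\ge2$, with the following property. If $R\ge C_d$, then with probability at least $p_d$ the finite-rate infection survives and*
$$\operatorname{rad}(I_t)\ge4\sqrt\mu\,t-5/\sqrt\mu\qquad\text{for all }t\ge0.$$

### 1.3 Previous work and what is new

Survival at small recovery rate was proved for random walks on $\mathbb Z^d$ by Kesten and Sidoravicius [8]. Related lattice models were treated by Gracar and Stauffer [7], Baldasso and Stauffer [1], and Dauvergne and Sly [3]. All of these proofs use multi-scale analysis.

Theorem 1 is due to Gracar [5], and his is the only proof of it that I know. It establishes local mixing by soft local times and extends this to conditioned Brownian motions. It then transfers the multi-scale Lipschitz surface theorems of [6] to the continuum. Auxiliary paths are introduced to make the cell event monotone, and a separate argument connects the seed to the surface. The recent preprint [11] concerns survival and propagation for Brownian epidemics with permanent removal (SIR). I have not been able to consult its text, and nothing from it is used here.

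**The main contribution is the proof.** Multi-scale analysis is needed in [5] because different cells share particles. We split the particles among the cells once and for all, by a deterministic rule, so that none is shared. Each cell still keeps a fixed fraction of the nearby particles. This removes every ingredient of the proof in [5] listed above.

Theorem 2 also gives two results beyond [5].

1. For all finite $\lambda$ and $\mu$,
$$\eta_c(\lambda,\mu)\le C_d\,\mu\rho^{-d}\max\{1/\lambda,G\}<\infty.$$
This is the condition $R\ge C_d$ solved for $\eta$. It answers open problem (4) of [5, §9.3] for $d\ge2$.

2. In Theorem 1(a) one may take
$$\mu_*=\min\{\mu_0,\ \lambda\eta(2r)^d/C_d\},\tag{1}$$
where $\mu_0=\mu_0(\eta,r,d)>0$ does not depend on $\lambda$. The threshold in [5] has order $\lambda^6/\log^6(1/\lambda)$ as $\lambda\downarrow0$. Open problem (2) there suggests that the critical recovery rate has order $\lambda$, and (1) proves the lower bound of that order.

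The extinction theorem at low density in [5] is a separate result. It plays no part in Theorem A and is not reproved here.

**Credit for ideas.** The principle that a linearly advancing front keeps meeting new, independent particles is central to the work of Dauvergne and Sly [2, 3]. They implement it through an adaptive exploration coupled to a multi-scale growth model. Thinning by a last visit is used within a single cell in [5], following [7]. Here we apply it to all cells at once. Moment bounds for occupation times are classical, as is the contour argument for oriented percolation [4].

**Standard facts used.** Apart from basic properties of Brownian motion, we use only the following.

* The restrictions of a Poisson process to disjoint sets are independent Poisson processes. If each point $w$ of a Poisson process of intensity $\nu$ is retained independently with probability $p(w)$, the retained points form a Poisson process of intensity $p\,d\nu$ [9, Chapter 5].
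* For $d\ge2$ one has $0<\eta_B<\infty$ [10, Chapter 3]. This is needed only for Theorem 1(b).

## 2. Proof of Theorem 2

The Brownian scaling $w(t)\mapsto\sqrt\mu\,w(t/\mu)$ changes $(\eta,r,\lambda,\mu)$ into $(\eta\mu^{-d/2},\sqrt\mu\,r,\lambda/\mu,1)$. It changes $\rho$ into $\sqrt\mu\,\rho$ and $G$ into $\mu G$, so it preserves $R$. We may therefore assume $\mu=1$. Then
$$\rho=\min\{2r,1\},\qquad G=\int_0^1\min\{1,\rho^dt^{-d/2}\}\,dt,\qquad R=\eta\rho^d\min\{\lambda,1/G\},$$
and the bound to be proved is $\operatorname{rad}(I_t)\ge4t-5$. Let $\omega_d$ be the volume of the unit ball.

### Step 1. Assign each path to at most one site

A *site* is a point $z=(i,j)\in\{0,1,2,\dots\}^2$. Its *level* is $\ell(z)=i+j$. Its *children* are $(i+1,j)$ and $(i,j+1)$, and it is a *parent* of each of them. Let $D_z$ be the closed unit ball centred at
$$x_z=(4(i+j),\,4j,\,0,\dots,0)\in\mathbb R^d.$$
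These balls are pairwise disjoint. This is where $d\ge2$ is used. The centres of a parent and its child are at distance less than $6$.

A path $w$ *occupies* $z$ if $w(t)\in D_z$ for all $t\in[\ell(z),\ell(z)+1]$. Define
$$A_z=\{w:\ w\text{ occupies }z\text{ and occupies no site of higher level}\}.$$
A path occupies at most one site of each level, so **the sets $A_z$ are pairwise disjoint**. Membership of $A_z$ depends only on the path from time $\ell(z)$ onwards.

The balls move away at linear speed and a Brownian path does not, so the sets $A_z$ are not small.

**Lemma 3.** *There is $c=c(d)\in(0,1]$ with the following property. Let $z$ be a child of a site $y$ of level $n$. Let $s\in[n,n+\frac12]$ and $|x-x_y|\le2$. Then a Brownian motion $w$ started from $x$ at time $s$ belongs to $A_z$ with probability at least $c$.*

*Proof.* Write $w_1$ for the first coordinate of $w$, and consider three events:

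1. $|w(n+1)-x_z|\le\frac12$;
2. $|w(t)-w(n+1)|\le\frac12$ for all $t\in[n+1,n+2]$;
3. $w_1(n+2+k)-w_1(n+2)<2k$ for all integers $k\ge1$.

The first two imply that $w$ occupies $z$, so $w_1(n+2)\le4(n+1)+1$. If $w$ also occupied a site of level $n+1+k$ with $k\ge1$, then $w_1(n+2+k)\ge4(n+1+k)-1$. The increment in the third event would then be at least $4k-2\ge2k$. Hence the three events together imply $w\in A_z$.

The events concern increments over non-overlapping time intervals, so they are independent. The first asks a centred Gaussian vector, with coordinate variance in $[\frac12,1]$, to lie in a ball of radius $\frac12$ whose centre has norm at most $8$. Its probability is bounded below by a positive constant depending only on $d$. The second has a positive probability depending only on $d$. By the Gaussian tail bound, the third fails with probability at most $\sum_{k\ge1}e^{-2k}<\frac12$. ∎

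### Step 2. A two-moment estimate

**Lemma 4.** *Let $z$ be a child of a site $y$ of level $n$, and let $\gamma$ be any deterministic path that occupies $y$. Put*
$$Z_\gamma(w)=\int_n^{n+1/2}\mathbf 1\{|w(s)-\gamma(s)|\le\rho\}\,ds.$$
*Then*
$$\int_{A_z}\big(1-e^{-\lambda Z_\gamma}\big)\,d\nu\ \ge\ \frac{c^2\omega_d}{8}\,R.$$

*Proof.* For $s\in[n,n+\frac12]$ let $E_s=\{w:|w(s)-\gamma(s)|\le\rho\}$. Brownian motion preserves Lebesgue measure, so $\nu(E_s)=a$, where $a=\eta\omega_d\rho^d$.

On $E_s$ we have $|w(s)-x_y|\le1+\rho\le2$. The Markov property at time $s$ and Lemma 3 give
$$\nu(E_s\cap A_z)\ge ca.$$
For $s<t$, the Brownian transition density is at most $(2\pi(t-s))^{-d/2}$, and a ball of radius $\rho$ has volume at most $(2\rho)^d$. Since $4<2\pi$, the Markov property also gives
$$\nu(E_s\cap E_t)\le a\min\{1,\rho^d(t-s)^{-d/2}\}.$$
Integrating these two bounds over time,
$$\int_{A_z}Z_\gamma\,d\nu\ge\frac{ca}2,\qquad \int Z_\gamma^2\,d\nu=2\iint_{n\le s<t\le n+1/2}\nu(E_s\cap E_t)\,ds\,dt\le aG.$$

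Let $\theta=\frac c2\min\{\lambda,1/G\}$. Since $\theta\le\lambda$,
$$1-e^{-\lambda Z_\gamma}\ge1-e^{-\theta Z_\gamma}\ge\theta Z_\gamma-\tfrac12\theta^2Z_\gamma^2.$$
Integrating over $A_z$ and using $\theta G\le c/2$, we obtain
$$\int_{A_z}\big(1-e^{-\lambda Z_\gamma}\big)\,d\nu\ \ge\ \frac{\theta a}2(c-\theta G)\ \ge\ \frac{\theta ac}4\ =\ \frac{c^2\omega_d}8R.\qquad∎$$

### Step 3. Relay the infection

For $z\ne0$, let the *team* $\mathcal T_z$ consist of the particles of $\mathcal P\cap A_z$ that have no recovery mark in $[\ell(z)-1,\ell(z)+1]$. The sets $A_z$ are disjoint, so the teams are **independent** Poisson processes, with intensities $e^{-2}\nu|_{A_z}$. Each team is a.s. finite, since $\nu(A_z)\le\eta\omega_d$.

Label the seed $(0,1)$. Label the members of $\mathcal T_z$ as $(z,1),(z,2),\dots$ in order of initial distance from the origin. Given all paths and recovery marks, the arrow processes are i.i.d. We may therefore read the arrows between labelled particles from an i.i.d. array of rate-$\lambda$ Poisson processes, indexed by ordered pairs of labels and independent of all paths and recovery marks.

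Let $S$ be the event that the seed occupies the site $0$ and has no recovery mark in $[0,1]$. Its probability is positive and depends only on $d$. It is independent of the teams and of the array. From now on we work under $\mathbb P_S=\mathbb P(\,\cdot\mid S)$.

We give some sites $z$ a *carrier* $u_z$, starting with $u_0=o$. Examine the other sites one at a time, level by level, in a fixed order.

* If no parent of $z$ has a carrier, then $z$ gets none.
* Otherwise let $y$ be the first parent of $z$ that has a carrier, and let $n=\ell(y)$. If $u_y$ transmits to some member of $\mathcal T_z$ during $(n,n+\frac12]$, let $u_z$ be the one with the smallest label. If there is no such member, then $z$ gets no carrier and is called *bad*.

Every carrier satisfies
$$u_z(t)\in D_z\quad\text{and}\quad u_z\in I_t\qquad\text{for all }t\in[\ell(z),\ell(z)+1].\tag{2}$$
For $z=0$ this follows from $S$. For $z\neq0$, the first assertion holds because $u_z\in A_z$. The second follows by induction. Indeed, $u_y$ is infected at the time $s\in(n,n+\frac12]$ at which it transmits to $u_z$, and $u_z$ has no recovery mark in $[n,n+2]$. So an infection path to $(u_y,s)$ extends to $(u_z,t)$ for every $t\in[n+1,n+2]$.

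We now bound the probability that $z$ is bad. Let $\mathcal F_z$ be generated by the seed, the teams of the sites preceding $z$, and the entries of the array whose target label belongs to one of those sites. It determines all earlier decisions. In particular, it determines whether $z$ has a parent with a carrier and, if so, the label and the whole path $\gamma$ of $u_y$. The team $\mathcal T_z$ and the entries with target labels $(z,\cdot)$ are independent of each other and of $\mathcal F_z$.

Since $\rho\le2r$, a member $w$ of $\mathcal T_z$ is in contact with $u_y$ for a total time at least $Z_\gamma(w)$ during $(n,n+\frac12]$. Given $\mathcal F_z$ and $\mathcal T_z$, it therefore receives a transmission from $u_y$ in that interval with probability at least $1-e^{-\lambda Z_\gamma(w)}$, independently of the other members. By thinning, the number of recipients given $\mathcal F_z$ is Poisson with mean at least
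$$e^{-2}\int_{A_z}\big(1-e^{-\lambda Z_\gamma}\big)\,d\nu.$$
Lemma 4 holds for every path $\gamma$ that occupies $y$, so
$$\mathbb P_S(z\text{ is bad}\mid\mathcal F_z)\le\exp\big(-e^{-2}c^2\omega_dR/8\big).$$

Choose $C_d$ so that the right-hand side is at most $8^{-4}$ when $R\ge C_d$. Conditioning successively in the order of examination gives, for every deterministic finite set $F$ of sites,
$$\mathbb P_S(\text{all sites of }F\text{ are bad})\le8^{-4|F|}.\tag{3}$$

### Step 4. Count contours

Let $K$ be the set of sites that have a carrier. Then $0\in K$, and every child of a site of $K$ is either in $K$ or bad.

Suppose that $K$ is finite. Draw the unit square centred at each site of $K$, orient its boundary anticlockwise, and delete the sides shared by two of these squares. At every corner, as many of the remaining edges enter as leave. These edges therefore split into closed walks without repeated edges. One such walk contains the bottom side of the square at $0$. Let $m\ge4$ be its length.

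Because the walk is closed, exactly $m/2$ of its steps go up or left. An upward step is the right side of a square of $K$, and a leftward step is the top side of one. In either case the site across that side is a child of a site of $K$ and is not in $K$, so it is bad. Each site arises in this way from at most two steps, namely the left and bottom sides of its own square. Thus the walk determines a set of at least $m/4$ sites, all of which are bad.

There are at most $4^m$ walks of length $m$ starting from $(-\frac12,-\frac12)$. By (3),
$$\mathbb P_S(K\text{ is finite})\le\sum_{m\ge4}4^m8^{-m}=\frac18.$$

Each level is finite, and every nonzero site of $K$ has a parent in $K$. So if $K$ is infinite, it meets every level. By (2), at every time $t\ge0$ there is then an infected particle whose first coordinate is at least $4\lfloor t\rfloor-1\ge4t-5$. This proves Theorem 2, with $p_d=\frac78\mathbb P(S)$. ∎

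## 3. Proof of Theorem 1

**Part (a).** For $\mu\le(2r)^{-2}$ we have $\rho=2r$, and so
$$R=\eta(2r)^d\min\Big\{\frac\lambda\mu,\frac1{\mu G}\Big\}.$$
Here $\mu G$ is the average over $[0,1/\mu]$ of $\min\{1,(2r)^dt^{-d/2}\}$, a bounded function that tends to $0$ as $t\to\infty$. Hence $\mu G\to0$ as $\mu\downarrow0$. Choose $\mu_0=\mu_0(\eta,r,d)\in(0,(2r)^{-2}]$ such that $\eta(2r)^d/(\mu G)\ge C_d$ for all $\mu\le\mu_0$, and define $\mu_*$ by (1).

For $\mu\le\mu_*$ we then have $R\ge C_d$, and Theorem 2 gives the claim for the finite-rate model. With the same paths and recovery marks, the instantaneous model has more transmissions and fewer effective marks. Every finite-rate infection path is therefore an instantaneous one, and the claim holds for that model too. Finally, $\limsup_{\mu\downarrow0}\eta_c(\lambda,\mu)\le\eta$ in both models, and $\eta>0$ was arbitrary.

**Part (b).** We first show that
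$$\eta_c(\infty,\mu)\le\eta_B\qquad\text{for all }\mu\in(0,\infty).\tag{4}$$
The argument is that of [5, Proposition 5.1], with independence of the marks in place of ergodicity.

Let $\eta>\eta_B$. With positive probability, the seed's time-zero component is infinite and no two particles start at distance exactly $2r$. Condition on paths with these properties, and fix an integer $N\ge1$. Each particle of the component has no recovery mark in $[0,N]$ with probability $e^{-\mu N}>0$, independently of the others. So a.s. some particle $v\ne o$ of the component has none.

Join $o$ to $v$ by distinct particles $o=v_0,\dots,v_k=v$ whose consecutive initial distances are less than $2r$. By continuity, these finitely many contacts persist throughout some interval $[0,\delta]$ with $0<\delta<1$. During that interval none of the $v_j$ is isolated, so none has an effective mark. Thus $o\in I_t$ for $t\le\delta$. Any choice of times $0<t_1<\dots<t_k<\delta$ gives an infection path to $(v,t)$ for every $t\in[\delta,N]$. Since $N$ was arbitrary, the infection a.s. survives given these paths. This proves (4).

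Lowering $\mu$ amounts to deleting recovery marks, which destroys no infection path. So $\eta_c(\infty,\mu)$ is non-decreasing in $\mu$. By part (a) at intensity $\eta_B/2$, the set
$$J=\{\mu\in(0,\infty):\eta_c(\infty,\mu)<\eta_B\}$$
is non-empty. Put $\mu_\dagger=\sup J>0$. Every $\mu<\mu_\dagger$ belongs to $J$ by monotonicity. Every finite $\mu>\mu_\dagger$ lies outside $J$, and so satisfies $\eta_c(\infty,\mu)=\eta_B$ by (4). ∎
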